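\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathrm{d}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\zero}{\boldsymbol{0}}

\begin{document}
\title{On the number of waves in the network SIR epidemic model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many waves a susceptible-infected-recovered (SIR) epidemic can produce on a fixed network of subpopulations. A wave of an infection curve is a passage of its effective reproduction number from at least $1+\delta$ to at most $1-\delta$, where $\delta>0$ is a given tolerance. For every interaction matrix of rank $k$ with bounded contact rates, we prove that the curve of each node, and each weighted aggregate of these curves, has $O(k\log k)$ waves. The bound is explicit. It does not depend on the number of nodes, on the initial state, or on how weak the links are. We then show that this order is attained: an undirected network with $n$ nodes can produce of the order of $n\log n$ waves, separated by deep troughs. Hence no constant number of waves per subpopulation is a valid bound. The upper bound comes from a general oscillation theorem for positive linear time-varying systems, which also applies to models with latent stages, behavioral feedback, and waning immunity.
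\end{abstract}

\begin{IEEEkeywords}
Network epidemic models, SIR model, epidemic waves, effective reproduction number, positive systems.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
Epidemics often come in several waves. Common explanations are seasonality, changes of behavior or policy, new variants, and loss of immunity. A structured population can also produce several waves when none of these is present. To tell the explanations apart, one needs to know how many waves the structure of the population can account for by itself.

For the scalar susceptible-infected-recovered (SIR) model \cite{KM} the answer is one, because its reproduction number decreases with time. In the network SIR model, $n$ subpopulations infect one another through an interaction matrix $A$. Mei et al.\ \cite{Mei} showed that this model has a decreasing reproduction number too, given by a dominant eigenvalue. That number, however, does not determine whether the prevalence in a given node, or in the whole population, is rising or falling. Multiple peaks have been found in two-group models \cite{Magal,CDC,Bootsma}, in hierarchical metapopulations \cite{Watts}, on random geometric networks \cite{Capobianco}, and in reduced models of spatial spread \cite{Aronna}.

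Upper bounds are scarcer. The closest earlier work, and our starting point, is that of Alutto, Cianfanelli, Como, and Fagnani \cite{ACCF}. They proved that if $A$ has rank $1$, then a particular weighted aggregate of the infected fractions is unimodal, and the curve of each node has at most two peaks. They later extended the first statement to a class of rank-$1$ models with behavioral feedback \cite{NBF}. Rank $1$ excludes any preference for contacts within one's own group or region. For higher rank, \cite{ACCF} reports a simulation with three peaks at one node, and we know of no published upper bound. General oscillation theory does not supply one: sign-variation methods require a special structure, such as a tridiagonal matrix \cite{MS}, while the zero-counting bounds for polynomial vector fields surveyed in \cite{Yakovenko} grow with the length of the time interval. On a network with weak links, an epidemic can last arbitrarily long.

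In this paper we treat all interaction matrices. In the spirit of \cite{Zhang}, we recognize a wave through the effective reproduction number of the observed curve: a \emph{$\delta$-wave} is a passage of this number from at least $1+\delta$ to at most $1-\delta$. As with the thresholds used to detect waves in data \cite{Harvey}, the tolerance $\delta$ separates waves from ripples.

We make three contributions. First, we prove that if $A$ has rank $k$ and $0<\delta\le1/5$, then every infection curve has at most
\begin{equation}\label{eq:intro}
\frac{300}{\delta}\left(1+\frac{10k\Lambda}{\delta}\right)\log\frac{k}{\delta}
\end{equation}
$\delta$-waves over the whole epidemic (Theorem \ref{th:upper}). Here $\Lambda$ is the largest cumulative force of infection on a node. It is at most the largest row sum of $A$ divided by the recovery rate. Second, for all large $n$ we construct undirected networks with $n$ nodes, $\Lambda\le11\delta$, and at least $n\log n/(120\delta)$ waves (Theorem \ref{th:lower}). In this regime \eqref{eq:intro} is sharp up to an absolute constant, in both $n$ and $\delta$. The logarithm comes from echoes: one local outbreak can reappear of the order of $\log n$ times as it travels through other subpopulations. Third, we show that the upper bound rests only on positivity. The number of waves of any positive linear system is controlled by its rank and by the total variation of the logarithms of its coefficients (Theorem \ref{th:linear}). This gives bounds for models with adaptive behavior and waning immunity, the mechanisms that \cite{ACCF} singles out for further study.

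Section \ref{sec:model} presents the model and defines waves. Section \ref{sec:linear} contains the theorem on positive linear systems. Section \ref{sec:sir} proves the upper and lower bounds for the network SIR model, and Section \ref{sec:conclusion} lists what remains open. Four technical lemmas are proved in the appendices.

\subsection{Notation}
We write $\R_+$ for the nonnegative reals, $\one$ and $\zero$ for the vectors of ones and zeros, and $[x]$ for the diagonal matrix with diagonal $x$. Inequalities and absolute values of vectors and matrices are entrywise. We set $\|x\|_\infty=\max_i|x_i|$ and $\|A\|_\infty=\max_i\sum_j|A_{ij}|$. Logarithms are natural, and $*$ denotes convolution on $\R$. Throughout the paper,
$$0<\delta\le1/5\,.$$

\section{Network SIR epidemic model and its waves}\label{sec:model}
Let $x_i$ and $y_i$ be the susceptible and infected fractions of subpopulation $i$, for $i=1,\dots,n$. Given an interaction matrix $A$ in $\R_+^{n\times n}$ and a recovery rate $\gamma>0$, the model studied in \cite{Mei,ACCF} is
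\begin{equation}\label{eq:sir}
\dot x=-[x]Ay\,,\qquad \dot y=[x]Ay-\gamma y\,,
\end{equation}
with initial state in $\mathcal S=\{(x,y)\in\R_+^{2n}:x+y\le\one\}$. The row sums of $A$ are the contact rates of the subpopulations. We call $A$ \emph{reciprocal} for the subpopulation sizes $p>\zero$ if $p_iA_{ij}=p_jA_{ji}$ for all $i,j$. Our upper bounds require neither reciprocity nor irreducibility.

The \emph{exposure} of node $i$ and the largest exposure are
$$\Lambda_i=\int_0^\infty(Ay(t))_i\,\de t\,,\qquad\Lambda=\max_i\Lambda_i\,.$$
A fraction $e^{-\Lambda_i}$ of the initially susceptible individuals of node $i$ escapes infection. We record two standard facts.

\begin{proposition}\label{prop:basic}
For the model \eqref{eq:sir}, the set $\mathcal S$ is positively invariant. Every solution in $\mathcal S$ satisfies
\begin{equation}\label{eq:exposure}
\Lambda\le\frac{\|A\|_\infty}{\gamma}\min\left\{1,\;1-e^{-\Lambda}+\|y(0)\|_\infty\right\}.
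\end{equation}
\end{proposition}
\begin{proof}
We have $x_i(t)=x_i(0)\exp(-\int_0^t(Ay)_i)\ge0$. The vector $e^{\gamma t}y$ solves a linear system with the nonnegative matrix $[x]A$, so $y\ge\zero$. Invariance follows from $\dot x+\dot y=-\gamma y$. The same identity gives $\gamma\int_0^ty_j\le x_j(0)-x_j(t)+y_j(0)$, and the right-hand side is at most the minimum in \eqref{eq:exposure}. Multiply by $A_{ij}/\gamma$ and sum over $j$.
\end{proof}

An \emph{infection curve} is a function $f(t)=c^\top y(t)$ with $c$ in $\R_+^n$. Examples are the curve $y_i$ of a single node and the total prevalence $p^\top y$. Where $f>0$, its \emph{effective reproduction number} is the ratio of new infections to recoveries:
\begin{equation}\label{eq:R}
R_f=\frac{c^\top[x]Ay}{\gamma\,c^\top y}=1+\frac{\dot f}{\gamma f}\,.
\end{equation}

\begin{definition}\label{def:wave}
A \emph{$\delta$-wave} of $f$ is an interval $[s,t]$ on which $f$ is positive and such that
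$$R_f(s)\ge1+\delta\,,\qquad R_f(t)\le1-\delta\,.$$
We denote by $W_\delta(f)$ the supremum of the number of pairwise disjoint $\delta$-waves of $f$.
\end{definition}

Each $\delta$-wave contains a peak of $f$, and each nondegenerate interior peak lies in a $\delta$-wave when $\delta$ is small. Since $W_\delta(f)$ is nonincreasing in $\delta$, our upper bounds for $\delta=1/5$ also cover larger tolerances.

\begin{example}
Let $A=ab^\top$ and $f=b^\top y$. Then $R_f=\sum_ia_ib_ix_i/\gamma$ is nonincreasing, so $W_\delta(f)\le1$. This is the mechanism behind \cite[Theorem 1]{ACCF}. For other matrices or other weights, $R_f$ also depends on how the infection is distributed among the nodes. It can then rise and fall even while $x$ is almost constant.
\end{example}

\section{Waves of positive linear systems}\label{sec:linear}
When $\gamma=1$, the vector $w=e^ty$ solves $\dot w=[x]Aw$. In this section we forget how the coefficients are generated and study
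\begin{equation}\label{eq:linear}
\dot w=B(t)w\,,\qquad F=c^\top w\,,\qquad 0\le t\le T\,,
\end{equation}
with $w(0)$ and $c$ in $\R_+^N$.

\begin{assumption}\label{ass}
The map $B:[0,T]\to\R_+^{N\times N}$ is continuously differentiable. There are an integer $k\ge1$ and a continuous function $\ell\ge0$ such that, for every $t$,
$$\operatorname{rank}B(t)\le k\,,\qquad|\dot B(t)|\le\ell(t)B(t)\,.$$
\end{assumption}

Assumption \ref{ass} is in force throughout the section. We call $V(s,t)=\int_s^t\ell$ the \emph{variation} on $[s,t]$. By Gronwall's inequality,
\begin{equation}\label{eq:gronwall}
e^{-V(s,t)}B(s)\le B(t)\le e^{V(s,t)}B(s)\,,\qquad s\le t\,.
\end{equation}
The Peano--Baker series shows that $F$ is nonnegative and nondecreasing, and that it can only increase if $B$ is increased entrywise. Where $F>0$, let $\rho=\dot F/F$. This is the quantity \eqref{eq:R} for $f=e^{-t}F$ and $\gamma=1$, and waves are understood accordingly. We fix the constants
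\begin{equation}\label{eq:constants}
\eps=\frac{\delta}{10}\,,\qquad\eta=\frac{\delta^2}{1000}\,,\qquad\tau=\frac{48k^2}{\delta}\,,\qquad T_*=\frac{6000k^2}{\delta^3}\,.
\end{equation}

The argument has two parts. During a period of small variation, the duration of a wave is at least proportional to the time elapsed since the period began. During a period of very small variation, no wave can take place once a time $T_*$ has elapsed. Together, these facts leave room for only logarithmically many waves in each period.

\subsection{Duration of a wave}
Our main tool compares instantaneous growth rates with average ones. It involves neither the dimension nor the size of the entries of $B$.

\begin{lemma}\label{lem:harnack}
Let $t_0<s<t$ be times such that $F(s)>0$, $V(t_0,t)\le\eps$, and $t-s\le\eps(s-t_0)$. Then
$$(1-4\eps)\rho(s)\le\frac{\log F(t)-\log F(s)}{t-s}\le(1+4\eps)\rho(t)\,.$$
\end{lemma}
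\begin{proof}See Appendix \ref{app:harnack}.\end{proof}

We will use Lemma \ref{lem:harnack} together with the inequalities
\begin{equation}\label{eq:margins}
(1-4\eps)(1+\delta)\ge1+\delta/2\,,\qquad(1+4\eps)(1-\delta)\le1-\delta/2\,.
\end{equation}

\begin{proposition}\label{prop:duration}
Let $[s,t]$ be a $\delta$-wave, and let $t_0\le s$ satisfy $V(t_0,t)\le\eps$. Then:
\begin{enumerate}
\item[(i)] $t-s>\eps(s-t_0)$;
\item[(ii)] $t-s>\delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) This is clear if $s=t_0$. If it failed with $s>t_0$, Lemma \ref{lem:harnack} and \eqref{eq:margins} would give $1+\delta/2\le1-\delta/2$.

(ii) Let $s'$ be the last time in $[s,t]$ at which $\rho=1+\delta$. Then $\rho\le1+\delta$ on $[s',t]$, so $F(t)\le e^{(1+\delta)(t-s)}F(s')$. Moreover,
$$\ddot F=c^\top(\dot B+B^2)w\ge-\ell\dot F\,,$$
so $\dot F(t)\ge e^{-\eps}\dot F(s')$. Dividing these two bounds and using $\rho(t)\le1-\delta$, we get
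$$\eps+(1+\delta)(t-s)\ge\log\frac{1+\delta}{1-\delta}\ge2\delta\,,$$
which implies the claim.
\end{proof}

\subsection{Absence of late waves}
The rank enters through the following maximum principle for time-invariant systems.

\begin{lemma}\label{lem:max}
Let $B_0$ be a real square matrix of rank at most $k$, and let $G(u)=c^\top e^{uB_0}w_0$ for a vector $w_0$. There exists $\kappa$ with $|\kappa-1|\le\delta/4$ such that $H(u)=e^{-\kappa u}G(u)$ satisfies
$$|H(u)|\le\frac12\max_{|v-u|\le\tau}|H(v)|\,,\qquad u\in\R\,.$$
\end{lemma}
\begin{proof}See Appendix \ref{app:max}.\end{proof}

\begin{proposition}\label{prop:late}
Let $[s,t]$ be a $\delta$-wave, and let $t_0\le s$ satisfy $V(t_0,t)\le\eta$. Then $s-t_0<T_*$.
\end{proposition}
\begin{proof}
Shift time so that $t_0=0$, and suppose that $s\ge T_*$. The function $G(u)=c^\top e^{uB(0)}w(0)$ is nonnegative and nondecreasing for $u\ge0$. By \eqref{eq:gronwall},
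\begin{equation}\label{eq:freeze}
G(e^{-\eta}u)\le F(u)\le G(e^\eta u)\,,\qquad0\le u\le t\,.
\end{equation}
Take $\kappa$ and $H$ from Lemma \ref{lem:max}, and note that $\kappa\le1.05$. Consider the interval $I$ and its two end segments $I_s$ and $I_t$, defined by
$$I=[e^{-\eta}s-\tau,\,e^{-\eta}t]\subset\R_+\,,\qquad I_r=[e^{-\eta}r-\tau,\,e^{-\eta}r]\,,\quad r\in\{s,t\}\,.$$
We show that $H$ cannot attain its maximum over $I$ in either end segment.

Proposition \ref{prop:duration}(i) gives $t>(1+\eps)s$. Hence $s'=(1+\eps/2)s$ and $t'=(1-\eps/2)t$ lie in $(s,t)$. Since $\eta\le\eps/500$, we have $e^{2\eta}(1+\eps/2)\le1+\eps$ and $e^{2\eta}(1-\eps/2)\le1$. Thus $e^\eta s'$ and $e^\eta t'$ belong to $I$.

By Lemma \ref{lem:harnack} and \eqref{eq:margins}, the average slope of $\log F$ is at least $1+\delta/2$ on $[s,s']$ and at most $1-\delta/2$ on $[t',t]$. Therefore, for both $(r,r')=(s,s')$ and $(r,r')=(t,t')$,
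\begin{equation}\label{eq:gain}
\log\frac{e^{-\kappa r'}F(r')}{e^{-\kappa r}F(r)}\ge\frac\delta4|r'-r|=\frac{\delta^2r}{80}\,.
\end{equation}
On the other hand, \eqref{eq:freeze} and the monotonicity of $G$ give
\begin{equation}\label{eq:loss}
\max_{I_r}H\le e^{-\kappa r}F(r)\,e^{\kappa(\eta r+\tau)}\,,\qquad H(e^\eta r')\ge e^{-\kappa r'}F(r')\,e^{-2\kappa\eta r}\,.
\end{equation}
Since $r\ge T_*$, we have $\tau\le0.008\,\delta^2r$, and so
$$\kappa(3\eta r+\tau)\le1.05\cdot0.011\,\delta^2r<\delta^2r/80\,.$$
It follows from \eqref{eq:gain} and \eqref{eq:loss} that $H(e^\eta r')>\max_{I_r}H$ for both values of $r$.

Consequently, a maximum point $u$ of $H$ on $I$ satisfies $H(u)>0$ and $[u-\tau,u+\tau]\subset I$. Since $H\ge0$ on $I$, this contradicts Lemma \ref{lem:max}.
\end{proof}

\subsection{Counting the waves}
We can now prove the main result of this section.

\begin{theorem}\label{th:linear}
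Consider the system \eqref{eq:linear} under Assumption \ref{ass}. Let $f=e^{-t}F$ and $V=V(0,T)$. Then:
\begin{enumerate}
\item[(i)] the number of $\delta$-waves satisfies
$$W_\delta(f)\le\frac{300}{\delta}\left(1+\frac{10V}{\delta}\right)\log\frac k\delta\,;$$
\item[(ii)] if $0<\max f\le M\min f$ on $[0,T]$ for some $M\ge e$, then
$$W_\delta(f)\le\frac{60}{\delta}\left(1+\frac{10V}{\delta}\right)\log\frac{\log M}{\delta}\,.$$
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a finite family of disjoint $\delta$-waves. Divide $[0,T]$ into at most $1+V/\eps=1+10V/\delta$ consecutive windows of variation at most $\eps$. We bound the number of waves that start in one window $[t_0,t_1]$.

At most one of them ends after $t_1$. Let $t_0+\sigma_1<t_0+\sigma_2<\cdots$ be the starting times of the others. Proposition \ref{prop:duration} gives $\sigma_2>\delta$ and $\sigma_{j+1}>(1+\eps)\sigma_j$. Since $\log(1+\eps)\ge\delta/11$, we obtain
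\begin{equation}\label{eq:count}
\#\{j:\sigma_j\le\sigma\}\le2+\frac{11}{\delta}\log\frac\sigma\delta\,,\qquad\sigma\ge\delta\,.
\end{equation}

(i) Apply \eqref{eq:count} with $\sigma=T_*/\eps$. As $60000<5^7$, we have $\sigma/\delta=60000k^2/\delta^5\le(k/\delta)^{12}$.

The waves with $\sigma_j>T_*/\eps$ last longer than $T_*$, by Proposition \ref{prop:duration}(i). Divide the window into at most $1+\eps/\eta=1+100/\delta$ pieces of variation at most $\eta$. If three of these long waves started in the same piece, the second would be contained in the piece and would start more than $T_*$ after its left endpoint. Proposition \ref{prop:late} excludes this. The number of waves starting in the window is therefore at most
$$3+\frac{132}{\delta}\log\frac k\delta+2\left(1+\frac{100}{\delta}\right)\le\frac{300}{\delta}\log\frac k\delta\,,$$
where we used $\log(k/\delta)\ge\log5>1.6$.

(ii) Suppose that $\sigma_j>0$, and put $s=t_0+\sigma_j$. By Proposition \ref{prop:duration}(i), the time $s+\eps\sigma_j$ lies in the $j$-th wave. Lemma \ref{lem:harnack} and \eqref{eq:margins} give
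$$\log M\ge\log f(s+\eps\sigma_j)-\log f(s)\ge\delta\eps\sigma_j/2\,.$$
Thus $\sigma_j\le20\delta^{-2}\log M$ for every $j$. By \eqref{eq:count} and $20\le\delta^{-2}$, at most $3+55\delta^{-1}\log(\delta^{-1}\log M)$ waves start in the window. The claim follows.
\end{proof}

\section{Number of waves in the network SIR epidemic model}\label{sec:sir}
\subsection{An upper bound for arbitrary interaction matrices}
In the network SIR model, the coefficients change only because susceptible individuals are used up. Their variation over the whole epidemic is therefore finite, and it can be bounded in terms of the rank.

\begin{theorem}\label{th:upper}
Consider the network SIR epidemic model \eqref{eq:sir} with any number of nodes and an interaction matrix $A$ of rank $k\ge1$. For every initial state in $\mathcal S$ and every infection curve $f$,
\begin{equation}\label{eq:upper}
W_\delta(f)\le\frac{300}{\delta}\left(1+\frac{10k\Lambda}{\delta}\right)\log\frac k\delta\,,\qquad\text{where }\ \Lambda\le\frac{\|A\|_\infty}{\gamma}\,.
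\end{equation}
Moreover, a time interval on which $0<\max f\le M\min f$, with $M\ge e$, contains at most
\begin{equation}\label{eq:floor}
\frac{60}{\delta}\left(1+\frac{10k\Lambda}{\delta}\right)\log\frac{\log M}{\delta}
\end{equation}
disjoint $\delta$-waves.
\end{theorem}
\begin{proof}
Rescaling time changes neither $\Lambda$ nor the number of waves, so assume that $\gamma=1$. Choose $k$ rows of $A$, with indices $i_1,\dots,i_k$, that span a parallelepiped of maximal $k$-dimensional volume. Every row of $A$ is a linear combination of these rows with coefficients in $[-1,1]$. Indeed, substituting it for row $i_l$ multiplies the volume by the absolute value of its $l$-th coefficient. (This is the usual construction of a barycentric spanner \cite{AK}.) Since $Ay\ge\zero$, it follows that
$$(Ay(t))_i\le\ell(t):=\sum_{l=1}^k(Ay(t))_{i_l}\,,\qquad i=1,\dots,n\,.$$

The vector $w=e^ty$ solves \eqref{eq:linear} with $B=[x]A$. This matrix has rank at most $k$, and $\dot B=-[Ay]B$. Hence Assumption \ref{ass} holds on every compact time interval, with variation at most $\sum_l\Lambda_{i_l}\le k\Lambda$. Theorem \ref{th:linear} and Proposition \ref{prop:basic} give the claims.
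\end{proof}

\begin{remark}
Fix $\delta$ and a bound on $\|A\|_\infty/\gamma$. Then \eqref{eq:upper} is $O(k\log k)$, however many subpopulations there are. If the population has $\mathcal N$ individuals and the total prevalence is followed only as long as it amounts to at least one individual, then we may take $M=\mathcal N$. In that case \eqref{eq:floor} is $O(k\log\log\mathcal N)$.
\end{remark}

Theorem \ref{th:linear} applies along any trajectory of a more general compartmental model, whatever feedback law generates its coefficients.

\begin{corollary}\label{cor:general}
Let the vector $y(t)$ in $\R_+^N$ of the infected compartments of a model satisfy
$$\dot y=(P(t)+Q)y-\gamma y\,,\qquad0\le t\le T\,,$$
where $Q\ge0$ is constant and $P\ge0$ is continuously differentiable, with $|\dot P|\le\ell P$ for a continuous $\ell\ge0$. Let $f=c^\top y$ with $c\ge\zero$, and let $R_f=1+\dot f/(\gamma f)$. Then
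$$W_\delta(f)\le\frac{300}{\delta}\left(1+\frac{10}{\delta}\int_0^T\ell(t)\,\de t\right)\log\frac N\delta\,.$$
\end{corollary}
\begin{proof}
Rescale time so that $\gamma=1$, and apply Theorem \ref{th:linear}(i) to $w=e^ty$ and $B=P+Q$.
\end{proof}

\begin{remark}
Latent stages and unequal recovery rates fit Corollary \ref{cor:general}, with $\gamma$ equal to the largest exit rate. The matrix $P$ then collects the transmission terms $x_iA_{ij}$. With fixed contacts and permanent immunity, one can take for $\ell$ the sum of the $n$ forces of infection, so that $\int\ell\le n\Lambda$. With seasonality, behavioral feedback as in \cite{NBF}, or waning immunity, one takes for $\ell$ the largest of the rates $|\frac{\de}{\de t}\log(x_iA_{ij})|$ over the links of the network, provided that these terms stay positive. Read in reverse, the corollary gives a lower bound on how much transmission must have changed to produce an observed number of waves.
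\end{remark}

\subsection{Networks with $n\log n$ waves}
Weakly coupled subpopulations can have their outbreaks at different times, which suggests a maximum of about one wave per node. The next result shows that many more are possible, even when contacts are reciprocal and all contact rates are close to or below the epidemic threshold.

\begin{theorem}\label{th:lower}
There exists $n_0(\delta)$ with the following property. For every $n\ge n_0(\delta)$ and $\gamma>0$, there are an irreducible matrix $A$ in $\R_+^{n\times n}$, an initial state in $\mathcal S$, and an infection curve $f$ of \eqref{eq:sir} such that
$$\|A\|_\infty\le(1+5\delta)\gamma\,,\qquad\Lambda\le11\delta\,,\qquad W_\delta(f)\ge\frac{n\log n}{120\,\delta}\,.$$
Either one of the following conditions can be imposed in addition:
\begin{enumerate}
\item[(i)] $A$ is symmetric and $f$ is the curve of a single node;
\item[(ii)] $A$ is reciprocal for some sizes $p>\zero$, and $f=p^\top y$ is the total prevalence.
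\end{enumerate}
\end{theorem}

In the construction, half of the nodes are sources, whose outbreaks occur at widely separated times. Each outbreak then travels along one common chain of nodes, which attenuates and amplifies it in turn. We first describe a single outbreak and its echoes. Let $\gamma=1$, $\theta=2\delta$, and $\beta=1+4\delta$.

\begin{lemma}\label{lem:scalar}
The scalar model $\dot X=-\beta XY$, $\dot Y=(\beta X-1)Y$ has a solution on $\R$ with $X,Y>0$ and $X+Y<1$ such that, for a constant $C_0$ depending only on $\delta$,
$$Y(0)e^{-|t|}\le Y(t)\le C_0e^{-\theta|t|}\,,\qquad t\in\R\,.$$
\end{lemma}
\begin{proof}See Appendix \ref{app:scalar}.\end{proof}

Let $E(t)=e^{-t}$ for $t\ge0$ and $E(t)=0$ for $t<0$. Put $P_j=E^{*j}*Y$, with $P_0=Y$. This is the shape of the outbreak after $j$ steps along a chain. Let
$$m=\lfloor n/2\rfloor\,,\qquad J=n-m-1\,,\qquad j_1=\lceil\sqrt n\,\rceil\,,\qquad j_{l+1}=\lceil(1+25\delta)j_l\rceil\,.$$
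Let $q$ be the largest index with $j_q\le J$, and put $D_l=(j_{l+1}-j_l)/2$. For integers $j$, define the amplitudes
\begin{equation}\label{eq:amplitudes}
a_j=\max_{1\le l\le q}\ \min\left\{(1-\theta)^{j-j_l},\,(1+\theta)^{j-j_l}\right\}.
\end{equation}
They satisfy
\begin{equation}\label{eq:ratios}
a_{j_l}=1\quad(1\le l\le q)\,,\qquad1-\theta\le a_j/a_{j-1}\le1+\theta\,.
\end{equation}

\begin{lemma}\label{lem:echo}
Let $n$ be sufficiently large in terms of $\delta$. Let $\psi=\sum_{j=0}^{J+1}b_jP_j$, where $0\le b_j\le2a_j$ for all $j$ and $b_{j_l}\ge\delta^2/8$ for $1\le l\le q$. Then
\begin{equation}\label{eq:trough}
\psi(j_l+D_l)<e^{-\delta D_l}\min\{\psi(j_l),\psi(j_{l+1})\}\,,\qquad1\le l<q\,.
\end{equation}
\end{lemma}
\begin{proof}See Appendix \ref{app:echo}.\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
We may assume that $\gamma=1$.

\emph{The network.} There are $m$ sources $\mathsf s_1,\dots,\mathsf s_m$, chain nodes $1,\dots,J$, and an observer $\mathsf o$. Let $\hat A$ be the matrix whose nonzero entries are
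$$\hat A_{\mathsf s_r\mathsf s_r}=\beta\,,\qquad\hat A_{1\mathsf s_r}=\frac\delta2\quad(1\le r\le m)\,,\qquad\hat A_{j,j-1}=\frac{a_j}{a_{j-1}}\quad(2\le j\le J)\,,\qquad\hat A_{\mathsf oj}=\frac\delta2\quad(1\le j\le J)\,.$$
For $0<\zeta<1$, let $d_{\mathsf s_r}=1$, $d_j=\zeta^j$, and $d_{\mathsf o}=\zeta^{J+1}$. Take $\nu=1$ in case (i) and $\nu=0$ in case (ii). The matrix $A$ has the same diagonal as $\hat A$. For each pair of distinct nodes with $\hat A_{ij}>0$, set
$$A_{ij}=\hat A_{ij}\,d_i/d_j\,,\qquad A_{ji}=\hat A_{ij}\,(d_i/d_j)^\nu\,,$$
and let all other entries vanish. For each such pair, $d_i/d_j$ is a positive power of $\zeta$.

The matrix $A$ is irreducible. In case (i) it is symmetric, and we take $f=y_{\mathsf o}$. In case (ii) it is reciprocal for $p_i=1/d_i$, and we take $f=p^\top y$. As $\zeta\to0$, the matrix $A$ tends to the diagonal part of $\hat A$ in case (i) and to $\hat A^\top$ in case (ii). By \eqref{eq:ratios}, the column sums of $\hat A$ are at most $1+9\delta/2$. Hence $\|A\|_\infty\le1+5\delta$ for small $\zeta$.

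Let $\Delta>J$ be a large number. Source $\mathsf s_r$ starts from the state $(X(-r\Delta),Y(-r\Delta))$, and all other nodes start from $(1,0)$.

\emph{The limit $\zeta\to0$.} In the variables $u_i=y_i/d_i$, the model becomes
$$\dot x_i=-d_ix_i(\tilde Au)_i\,,\qquad\dot u_i=x_i(\tilde Au)_i-u_i\,,\qquad\tilde A=[d]^{-1}A[d]\,.$$
The initial state $(x(0),u(0))$ does not depend on $\zeta$. The coefficients are polynomials in $\zeta$, and $\tilde A=\hat A$ at $\zeta=0$. So the solution converges, uniformly on bounded time intervals, to the solution for $\zeta=0$. In the latter, $u_{\mathsf s_r}(t)=Y(t-r\Delta)$, and $x_i\equiv1$ at all nodes other than the sources. Let $U(t)=\sum_{r=1}^mY(t-r\Delta)$ for $t\ge0$, and $U(t)=0$ for $t<0$. Solving along the chain at $\zeta=0$ gives
$$u_j=\frac{\delta a_j}{2a_1}\,E^{*j}*U\,,\qquad u_{\mathsf o}=\frac{\delta^2}{4a_1}\sum_{j=1}^Ja_j\,E^{*(j+1)}*U\,.$$

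The curve $f$ is a positive multiple of $a_1u_{\mathsf o}$ in case (i), and of $a_1\one^\top u$ in case (ii). As $\zeta\to0$, these functions converge to a function of the form
$$g=\sum_{j=0}^{J+1}b_j\,E^{*j}*U\,.$$
In case (i), $b_0=b_1=0$ and $b_j=\delta^2a_{j-1}/4$ for $j\ge2$. In case (ii), one adds $a_1$ to $b_0$, and $\delta a_j/2$ to $b_j$ for $1\le j\le J$. By \eqref{eq:ratios}, the hypotheses of Lemma \ref{lem:echo} hold in both cases.

\emph{The waves.} For each $r$, the functions $U(r\Delta+\cdot)$ are bounded by $m$ and converge pointwise to $Y$ as $\Delta\to\infty$. By dominated convergence, $g(r\Delta+\cdot)\to\psi$ pointwise. The inequalities \eqref{eq:trough} are strict and finite in number. We can therefore fix $\Delta$ so large that they hold for all the functions $g(r\Delta+\cdot)$, and that $\|y(0)\|_\infty\le\delta^2$. We then fix $\zeta>0$ so small that they hold for all the functions $f(r\Delta+\cdot)$, and that $\|A\|_\infty\le1+5\delta$.

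These inequalities force $f(\Delta+j_1)>0$. Since $e^tf$ is nondecreasing, $f$ is positive from then on. Apply the mean value theorem to $\log f$. For $1\le l<q$, we find a time with $R_f<1-\delta$ in the first half of the open interval $(r\Delta+j_l,r\Delta+j_{l+1})$, and a time with $R_f>1+\delta$ in its second half. Thus the times $r\Delta+j_l$, with $1\le r\le m$ and $1<l<q$, lie in pairwise disjoint $\delta$-waves.

For large $n$ we have $j_{l+1}\le(1+26\delta)j_l$, so $J<j_{q+1}\le e^{26\delta q}j_1$. As $n\to\infty$ with $\delta$ fixed, it follows that
$$W_\delta(f)\ge m(q-2)\ge(1-o(1))\frac{n\log n}{104\,\delta}\,.$$

\emph{The exposure.} From \eqref{eq:exposure} and $1-e^{-\Lambda}\le\Lambda/(1+\Lambda/2)$, we get
$$\Lambda\left(1-\frac{1+5\delta}{1+\Lambda/2}\right)\le2\delta^2\,.$$
If $\Lambda>11\delta$, the left-hand side exceeds $11\delta^2/(2+11\delta)>2\delta^2$. Hence $\Lambda\le11\delta$.
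\end{proof}

\begin{remark}
By \eqref{eq:trough}, the ratio between the peak of each of these waves and the adjacent troughs is at least $\exp(12\delta^2\sqrt n)$. For large $n$, they would therefore also count as waves under any fixed threshold on the peak-to-trough ratio. The construction uses very weak links and, in case (ii), very unequal sizes. The curve $f$ also spans many orders of magnitude, and \eqref{eq:floor} shows that this last feature cannot be avoided.
\end{remark}

Theorems \ref{th:upper} and \ref{th:lower} together determine the order of the maximal number of waves.

\begin{corollary}\label{cor:order}
Fix $\delta$ in $(0,1/5]$ and $\bar R\ge1+5\delta$. Over all network SIR epidemic models with $\|A\|_\infty\le\bar R\gamma$ and $\operatorname{rank}A\le k$, all initial states in $\mathcal S$, and all infection curves, the largest number of $\delta$-waves is
$$\Theta(k\log k)\qquad\text{as }k\to\infty\,.$$
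The same is true if one allows only the curves of single nodes in connected symmetric networks with $k$ nodes.
\end{corollary}
\begin{proof}
Use \eqref{eq:upper} with $\Lambda\le\bar R$, and Theorem \ref{th:lower}(i) with $n=k$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have shown that, for bounded contact rates and a fixed tolerance, the largest number of waves of a network SIR epidemic with a rank-$k$ interaction matrix is of order $k\log k$. The two factors have different origins. The depletion of susceptible individuals allows $O(k)$ appreciable changes in transmission, and each change can be followed by $O(\log k)$ echoes. Both effects can occur together in an undirected network. The bound on echoes holds for all positive linear systems, and so it carries over to richer epidemic models.

Our constants are far from optimal, and the exact maximum for small networks remains open. The dependence on $\delta$ is sharp when the exposure $\Lambda$ is of order $\delta$, but we have not determined the best dependence on $\delta$ and $\Lambda$ for larger exposures. In particular, we do not know whether $W_\delta(f)$ can be bounded in terms of $n$ and $\delta$ alone, with no restriction on the contact rates.

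\appendices
\section{Proof of Lemma \ref{lem:harnack}}\label{app:harnack}
We compare the solution with a time-rescaled copy of itself, a device familiar from homogeneous evolution equations \cite{BC}. The error is controlled by a log-convexity argument of the kind used in \cite{Kingman}.

Shift time so that $t_0=0$. Let $D=t-s$, and let $(a,b)$ be either $(s,t)$ or $(t,s)$. Let $\Phi(a,u)\ge0$ be the transition matrix of \eqref{eq:linear} from time $u$ to time $a\ge u$. Define
$$\mu(u)=\frac{c^\top\Phi(a,u)B(u)w(u)}{F(a)}\,,\qquad0\le u\le a\,.$$
Since $\partial_u\Phi(a,u)=-\Phi(a,u)B(u)$ and $\dot w=Bw$, the two terms containing $B^2$ cancel when we differentiate. This leaves $\dot\mu=c^\top\Phi(a,u)\dot Bw/F(a)$, and hence $|\dot\mu|\le\ell\mu$. As $\mu(a)=\rho(a)$, we obtain
\begin{equation}\label{eq:mu}
e^{-\eps}\rho(a)\le\mu(u)\le e^\eps\rho(a)\,,\qquad0\le u\le a\,.
\end{equation}

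For $0\le u\le a$, put
$$v(u)=\left|\int_u^{bu/a}\ell(r)\,\de r\right|,\qquad\varphi(u)=\log\frac ba-v(u)\,.$$
The difference $bu/a-u$ has constant sign and absolute value at most $D$. For fixed $r$, the set of $u$ such that $r$ lies between $u$ and $bu/a$ therefore has measure at most $D$. By Fubini's theorem,
\begin{equation}\label{eq:v}
\int_0^av(u)\,\de u\le\eps D\,.
\end{equation}

For real $\xi$, let $w_\xi$ solve $\dot w_\xi=e^{\xi\varphi}Bw_\xi$ on $[0,a]$ with $w_\xi(0)=w(0)$, and let $Z(\xi)=c^\top w_\xi(a)$. The Peano--Baker series reads
$$Z(\xi)=\sum_{j\ge0}\ \int_{0<u_1<\dots<u_j<a}e^{\xi(\varphi(u_1)+\dots+\varphi(u_j))}\,c^\top B(u_j)\cdots B(u_1)w(0)\,\de u_1\cdots\de u_j\,.$$
All integrands are nonnegative, and $Z(0)=F(a)>0$. So $Z$ is positive, and $\log Z$ is convex by H\"older's inequality. Variation of constants gives $Z'(0)=F(a)\int_0^a\varphi\mu$.

The function $u\mapsto w(bu/a)$ starts from $w(0)$ and solves the linear system with matrix $(b/a)B(bu/a)$. By \eqref{eq:gronwall}, this matrix is at least $e^{\varphi(u)}B(u)$. Hence $F(b)\ge Z(1)$, and convexity yields
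\begin{equation}\label{eq:jensen}
\log F(b)-\log F(a)\ge\log Z(1)-\log Z(0)\ge\int_0^a\varphi(u)\mu(u)\,\de u\,.
\end{equation}

Since $t\le(1+\eps)s$, we have
$$s\log(t/s)\ge sD/t\ge(1-\eps)D\,,\qquad t\log(t/s)\le tD/s\le(1+\eps)D\,.$$
With $(a,b)=(s,t)$, inequalities \eqref{eq:mu}--\eqref{eq:jensen} give
$$\log F(t)-\log F(s)\ge\left(e^{-\eps}(1-\eps)-\eps e^\eps\right)\rho(s)D\ge(1-4\eps)\rho(s)D\,.$$
With $(a,b)=(t,s)$, they give
$$\log F(t)-\log F(s)\le e^\eps(1+2\eps)\rho(t)D\le(1+4\eps)\rho(t)D\,.$$
In the last step of both lines we used $\eps\le1/50$.

\section{Proof of Lemma \ref{lem:max}}\label{app:max}
Let $d=k+1$ and $h=8(d+1)/\delta$, so that $dh\le\tau$. The range of $B_0$ is invariant and has dimension at most $k$. Applying the Cayley--Hamilton theorem on this range shows that the minimal polynomial of $B_0$ has degree at most $d$. The $d+1$ matrices $e^{jhB_0}$, $0\le j\le d$, are polynomials in $B_0$, and so they are linearly dependent. Thus there are real numbers $\alpha_0,\dots,\alpha_d$, not all zero, such that
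\begin{equation}\label{eq:recurrence}
\sum_{j=0}^d\alpha_jG(u+jh)=0\,,\qquad u\in\R\,.
\end{equation}

We choose $\kappa$ so that one term dominates, as in the Newton polygon method for locating zeros of polynomials \cite{Ostrowski}. Let $\omega_j(\kappa)=|\alpha_j|e^{\kappa jh}$. For each $j$, the set of $\kappa$ at which $\omega_j$ is the largest of $\omega_0,\dots,\omega_d$ is a closed interval, possibly empty. These $d+1$ intervals cover $[1-\delta/4,1+\delta/4]$. One of them, say that of index $i$, therefore contains a closed subinterval of $[1-\delta/4,1+\delta/4]$ of length $\delta/(2(d+1))=4/h$. Let $\kappa$ be its midpoint. Then $\omega_i(\kappa)>0$, and comparing $\omega_j$ with $\omega_i$ at $\kappa\pm2/h$ gives
$$\omega_j(\kappa)\le e^{-2|j-i|}\omega_i(\kappa)\,,\qquad0\le j\le d\,.$$
By \eqref{eq:recurrence}, $\sum_j\alpha_je^{\kappa jh}H(u+(j-i)h)=0$ for every $u$. Hence
$$|H(u)|\le\sum_{j\ne i}e^{-2|j-i|}\,|H(u+(j-i)h)|\le\frac{2}{e^2-1}\max_{|v-u|\le\tau}|H(v)|\,,$$
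and $2/(e^2-1)<1/2$.

\section{Proof of Lemma \ref{lem:scalar}}\label{app:scalar}
The strictly concave function $\chi(x)=1-x+\beta^{-1}\log x$ vanishes at $1$ and at one point $x_*$ in $(0,1/\beta)$, and it is positive exactly between them. Let $X$ solve $\dot X=-\beta X\chi(X)$ with $X(0)=1/\beta$, and put $Y=\chi(X)$. Then $X$ decreases from $1$ to $x_*$ as $t$ runs over $\R$. We have $Y>0$, $X+Y<1$, and $\dot Y/Y=\beta X-1$. Since $\beta\le2$, it follows that $|\dot Y/Y|\le1$, which gives the lower bound.

As $t\to-\infty$, the ratio $\dot Y/Y$ tends to $2\theta>\theta$. As $t\to+\infty$, it tends to $\beta x_*-1$. For the upper bound it thus suffices to show that $x_*<(1-\theta)/\beta$. This holds because
$$\beta\,\chi\!\left(\frac{1-\theta}{\beta}\right)=3\theta+\log\frac{1-\theta}{1+2\theta}=\int_0^\theta\frac{3r(1-2r)}{(1-r)(1+2r)}\,\de r>0\,,$$
where we used $\beta=1+2\theta$ and $\theta\le2/5$.

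\section{Proof of Lemma \ref{lem:echo}}\label{app:echo}
Convolution with $E$ multiplies $e^{\pm\theta t}$ by $(1\pm\theta)^{-1}$. So Lemma \ref{lem:scalar} gives, for both signs,
\begin{equation}\label{eq:Pupper}
P_j(t)\le C_0\,e^{\pm\theta t}(1\pm\theta)^{-j}\,.
\end{equation}
For $j\ge1$, the function $E^{*j}$ is the density of a random variable $\Gamma_j$ with mean $j$ and variance $j$. By Lemma \ref{lem:scalar} and Jensen's inequality,
\begin{equation}\label{eq:Plower}
P_j(j)=\mathbb E\,Y(j-\Gamma_j)\ge Y(0)\,e^{-\mathbb E|j-\Gamma_j|}\ge Y(0)\,e^{-\sqrt j}\,.
\end{equation}

Fix $l$ with $1\le l<q$. Write $i=j_l$, $i'=j_{l+1}$, $D=D_l$, and $t=i+D=i'-D$. In \eqref{eq:amplitudes}, bound the minimum by its first entry for the indices up to $l$, and by its second entry for the others. This gives
$$a_j\le(1-\theta)^{j-i}+(1+\theta)^{j-i'}$$
for every $j$. Now use \eqref{eq:Pupper}, together with $-\log(1-\theta)\le\theta+\theta^2$ and $\log(1+\theta)\ge\theta-\theta^2/2$. Since $\theta=2\delta$, we get
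$$a_jP_j(t)\le C_0\left(e^{-\theta t}(1-\theta)^{-i}+e^{\theta t}(1+\theta)^{-i'}\right)\le C_0e^{-\delta D}\left(e^{4\delta^2i-\delta D}+e^{2\delta^2i'-\delta D}\right).$$

From $i'\ge(1+25\delta)i$ and $1+25\delta\le6$, we obtain $D\ge25\delta i/2$ and $D\ge25\delta i'/12$. Both exponents in the last parentheses are therefore at most $-\delta D/25\le-\delta^2i'/12$. The sum defining $\psi$ has $J+2\le n\le(i')^2$ terms, so
$$\psi(t)\le4C_0(i')^2e^{-\delta^2i'/12}\,e^{-\delta D}\,.$$
On the other hand, \eqref{eq:Plower} gives
$$\min\{\psi(i),\psi(i')\}\ge\frac{\delta^2}{8}\,Y(0)\,e^{-\sqrt{i'}}\,.$$
Since $i'\ge\sqrt n$, these two bounds imply \eqref{eq:trough} for all $l$ once $n$ exceeds a threshold that depends only on $\delta$.

\end{document}
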